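\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{ex*}{Example}

\title[The extra functional equation]{On the extra functional equation of affine Chinta--Gunnells averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Diaconu, Pa\c{s}ol, and Popa found that the quadratic Chinta--Gunnells average of type $D_4^{(1)}$ satisfies a functional equation that does not come from the Weyl group. They expected such an equation for every affine root system. We prove that it exists for all affine types, all degrees $n$, and all twisting parameters. The equation is induced by an operator with Laurent polynomial coefficients that intertwines the Chinta--Gunnells actions at two values of the parameter.
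\end{abstract}

\subjclass[2020]{Primary 11F68; Secondary 17B67, 39A13}
\keywords{Weyl group multiple Dirichlet series, affine root system, shift operator}

\maketitle

\section{Introduction}

A Weyl group multiple Dirichlet series is attached to a root system and a positive integer $n$, and its coefficients are built from $n$th order Gauss sums. Chinta and Gunnells \cite{CG} construct its local factors by averaging over a deformed action of the Weyl group $W$. The resulting series $Z_\omega(x;u)$ depends on a dominant weight $\omega$, called the twisting parameter, and on a parameter $u$ that records the size of the Gauss sums. Lee and Zhang \cite{LZ} extended the construction to symmetrizable Kac--Moody root systems.

Our subject is the affine case. Here the averages give Whittaker functions on metaplectic Kac--Moody groups \cite{PP}, and type $D_4^{(1)}$ governs the fourth moment of quadratic $L$-functions \cite{BD}. A new difficulty is that $W$ fixes the null root $\delta$. Invariance under $W$ therefore cannot distinguish a series from its multiples by power series in $x^\delta$ \cite{BD,Wh}.

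Diaconu, Pa\c{s}ol, and Popa \cite{DPP} overcame this difficulty for $D_4^{(1)}$, with $n=2$ and $\omega=0$. They split the average into parity components and showed that the substitution $u\mapsto ux^\delta$ multiplies the vector of components by a matrix of rational functions. This \emph{extra functional equation} has no analogue in finite type, and it is the key to their formula for a weighted fourth moment. It is expected to hold for all affine root systems; see \cite{DPP} and \cite[Section 1]{PW}. Work on this question is announced in \cite{DIPP}. The only other cases known to us are due to Popa and Walsh \cite{PW}, who treat $A_1^{(1)}$ with $n=2$ when $\omega$ is zero or fundamental. They also raise the question for general twisted averages.

In this paper we establish the extra functional equation for every affine root system, every $n$, and every $\omega$. We arrange the components of finitely many averages of the same level in a matrix $\mathbf Z(x;u)$, which is a single column when $\omega=0$. Theorem \ref{thm:fe} states that
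\[
\mathbf B(x;u)\,\mathbf Z(x;u)=\mathbf Z(x;ux^{e\delta})\,\mathbf C(x^\delta;u),
\]
where $\mathbf B$ and $\mathbf C$ are nonsingular matrices of Laurent polynomials. In type $X^{(r)}$ one may always take $e=rn$. For the untwisted quadratic averages, Theorem \ref{thm:quad} gives the shift $e=1$ of \cite{DPP} in every type except $D_4^{(3)}$, where it gives $e=3$. We take components modulo the lattice $\Lambda$ of Section \ref{sec:prelim}; for $D_4^{(1)}$ this refines the decomposition used in \cite{DPP}. We do not give closed formulas for $\mathbf B$ and $\mathbf C$, and we do not treat the analogous question in \cite{PW} about twisted global series.

The main step is Theorem \ref{thm:shift}, which says that the two actions of $W$ with parameters $u$ and $ux^{e\delta}$ are equivalent. To prove it we view the translations in $W$ as a system of difference equations and compare connection matrices, a method that goes back to Birkhoff \cite{Bi}. Elliptic connection matrices are familiar from the quantum Knizhnik--Zamolodchikov equations \cite{FR,St}. Our Lemma \ref{lem:rigid} is in the spirit of the characterization of elliptic $R$-matrices by their periods and initial values \cite{RT}. The intertwiner is an analogue of the shift operators of Opdam and Cherednik \cite{Op,Ch}; for the link between the Chinta--Gunnells action and Hecke algebras see \cite{SSV}. We also adapt two techniques that Chinta, Friedberg, and Gunnells \cite{CFG} and Friedlander \cite{Fr} use in finite type: bounding a support by Weyl translates of a cone, and reducing to dominant weights by rank one recurrences.

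Section \ref{sec:prelim} recalls the construction of the averages. Section \ref{sec:shift} constructs the intertwiner, and Section \ref{sec:fe} deduces the functional equation. Section \ref{sec:quad} is devoted to the quadratic case.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation for affine root systems and Gauss sums, and then defines the averages.

\subsection{Root systems}
We refer to \cite[Chapter 6]{Kac} for the following facts. Fix an affine root system of type $X^{(r)}$, with simple roots $\alpha_0,\dots,\alpha_l$, simple reflections $s_i$, Weyl group $W$, root lattice $Q$, and null root $\delta$. Let $\Phi$ be the set of \emph{real} roots. Then $\Phi+r\delta=\Phi$.

We number the nodes as in \cite{Kac}, except that we reverse the order in type $A_{2l}^{(2)}$. Let $\bar Q$ be the span of $\alpha_1,\dots,\alpha_l$, and let $W_0=\la s_1,\dots,s_l\ra$. Then $Q=\bar Q\oplus\Z\delta$. We write $Q^+$ and $\bar Q^+$ for the positive cones. If $\beta=\bar\beta+j\delta\in\Phi$, then $\bar\beta$ is a positive multiple of a root of $W_0$. The root $\beta$ is positive exactly when $j>0$, or $j=0$ and $\bar\beta>0$. For $1\le i\le l$, put
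\[
\Phi_i=\{\beta\in\Phi:\bar\beta\in\Q_{>0}\,\alpha_i\}.
\]
We have $W=W_0\ltimes M$, where $M$ is the group of elements that act trivially on $Q/\Z\delta$. For $t\in M$ and $\lambda\in Q$, write $t\lambda=\lambda+\la\lambda,t\ra\delta$. This identifies $M$ with a subgroup of finite index in $\Hom(\bar Q,\Z)$. We extend the pairing $\Q$-linearly.

Choose an invariant form for which the numbers $N(\beta)=(\beta,\beta)/2$, $\beta\in\Phi$, are positive integers. Fix $n\ge1$ and put
\[
m_\beta=\frac{n}{\gcd(n,N(\beta))},\qquad m_i=m_{\alpha_i},\qquad\tilde\beta=m_\beta\beta .
\]
For an integral weight $\xi$, we have $n\mid(\xi,\beta)$ if and only if $m_\beta\mid\la\xi,\beta^\vee\ra$. We use the lattices
\[
\Lambda=\Z\delta+\sum_{\beta\in\Phi}\Z\tilde\beta
\quad\subset\quad
\Lambda_n=\{\lambda\in Q:(\lambda,Q)\subset n\Z\}.
\]

Fix a dominant weight $\omega$, and let $\rho$ satisfy $\la\rho,\alpha_i^\vee\ra=1$ for all $i$. Put
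\[
\theta=\omega+\rho,\qquad \Xi=\theta+Q,\qquad k=(\theta,\delta)\in\Z_{>0}.
\]
For $t\in M$, the class of $t\xi-\xi$ in $Q/\Z\delta$ is independent of $\xi\in\Xi$ and is additive in $t$. Let $L$ and $L_n$ be the lattices obtained by adjoining all the $t\xi-\xi$ to $\Lambda$ and to $\Lambda_n$. Thus $\Xi/L$ is the set of $M$-orbits on $\Xi/\Lambda$, and similarly for $L_n$. All four lattices are $W$-stable and have finite index in $Q$.

\begin{lem}\label{lem:stab}
Let $c=\xi+L\in\Xi/L$. The stabilizer of $c$ in $W_0$ is generated by reflections. If $s_ic=c$ with $1\le i\le l$, then $n\mid(\xi,\beta)$ for some $\beta\in\Phi_i$.
\end{lem}

\begin{proof}
Let $\widehat W$ be the group of isometries of the Euclidean space $(\theta+\R Q)/\R\delta$ generated by $W$ and the translations by $\Lambda$. It is discrete, with translation subgroup $L/\Z\delta$ and linear part $W_0$. It is generated by the reflections in the hyperplanes $\la\,\cdot\,,\beta^\vee\ra=jm_\beta$, for $\beta\in\Phi$ and $j\in\Z$, and it permutes these hyperplanes. By \cite[Chapter V, \S3]{Bo}, it contains no other reflections, and the stabilizer of any point is generated by reflections.

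The stabilizer of $c$ in $W_0$ is the linear part of the stabilizer of $\xi$ in $\widehat W$. This gives the first claim. An element of $\widehat W$ that fixes $\xi$ and has linear part $s_i$ is a reflection. Its hyperplane is one of those above, which gives the second claim.
\end{proof}

\subsection{Gauss sums}
Only the formal relations among Gauss sums play a role. Fix $\gamma_j\in\C^\times$ for the nonzero classes $j\in\Z/n\Z$, with $\gamma_j\gamma_{-j}=1$. Let $u$ be a variable, and put
\[
q=u^2,\qquad g_0=-1,\qquad g_j=u\gamma_j\quad(j\ne0).
\]
Then $g_jg_{-j}=q$ for $j\neq0$. Every system of nonzero numbers with these relations is obtained by choosing the $\gamma_j$ and specializing $u$.

\subsection{Construction of the averages}
Write $x^\lambda=e^{-\lambda}$ for $\lambda\in Q$, and set $x_i=x^{\alpha_i}$ and $p=x^\delta$. Let $\cF=e^\theta\,\C(u,x_0,\dots,x_l)$. For $w\in W$, the same letter $w$ denotes the substitution $e^\xi\mapsto e^{w\xi}$ on $\cF$.

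Every element of $\cF$ can be written with a denominator supported on $\Lambda$. So $\cF$ is graded by $\Xi/\Lambda$, and we let $P_a$ be the projection onto the class $a$. A \emph{multiplier} is an operator
\[
\Psi=\sum_{a\in\Xi/\Lambda}\psi_aP_a ,
\]
where the functions $\psi_a$ are called its \emph{symbols}. Multipliers are exactly the operators that are linear over the field of functions of class zero. In particular they have determinants.

For $\beta\in\Phi$, define a multiplier $R_\beta$ by
\begin{equation}\label{eq:R}
R_\beta\, e^\xi=\frac{(q-1)z^{m_\beta-j}+(1-z^{m_\beta})\,g_{-(\xi,\beta)}}{1-qz^{m_\beta}}\;e^\xi,\qquad z=x^\beta,
\end{equation}
where $0\le j<m_\beta$ and $j\equiv-\la\xi,\beta^\vee\ra\pmod{m_\beta}$. Put $\sigma_i=R_{\alpha_i}s_i$. With $d=\la\xi,\alpha_i^\vee\ra$ and $X=x_i^{m_i}$, this reads
\begin{equation}\label{eq:sigma}
\sigma_ie^\xi=\frac{(q-1)X^{\lfloor d/m_i\rfloor+1}e^\xi+(1-X)\,g_{(\xi,\alpha_i)}\,e^{s_i\xi}}{1-qX}.
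\end{equation}
The assignment $s_i\mapsto\sigma_i$ extends to an action $\pi_u$ of $W$ on $\cF$ \cite{CG,LZ}. After division by $e^\theta$, it is the action denoted $|_\omega$ in \cite[Section 2]{PW}.

We have $wR_\beta w^{-1}=R_{w\beta}$, and $\sigma_i^2=1$ then gives $R_\beta^{-1}=R_{-\beta}$. A reduced word for $w$ yields
\begin{equation}\label{eq:prod}
\pi_u(w)=R_{\beta_1}\cdots R_{\beta_s}\,w,\qquad\{\beta_1,\dots,\beta_s\}=\Phi^+\cap w\Phi^-,
\end{equation}
with the $\beta_j$ distinct.

Expand each $R_\beta$ with $\beta>0$ in powers of $x^\beta$. Then $\pi_u(w)e^\xi$ lies in $e^{w\xi}\,\C[u][[x_0,\dots,x_l]]$. Each $\xi\in\Xi$ has positive level. Hence it has finite stabilizer, and its orbit lies in $\xi^+-Q^+$ for its dominant conjugate $\xi^+$. Therefore
\[
\Av_u(f)=\sum_{w\in W}\pi_u(w)f
\]
converges as a formal series whenever $f$ is a finite linear combination of the $e^\xi$. The Chinta--Gunnells average is
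\[
Z_\omega(x;u)=\frac{e^{-\theta}\Av_u(e^\theta)}{\Delta(x)},\qquad
\Delta(x)=\prod_{\beta\in\Phi^+}(1-x^{\tilde\beta})\prod_{j\ge1}(1-p^{nj})^{\operatorname{mult}(j\delta)} .
\]
About $\Delta$ we need only that it is supported on $\Lambda$ and does not involve $u$.

\section{The shift operator}\label{sec:shift}

Since $p$ is $W$-invariant and of class zero, replacing $u$ by $up^e$ in \eqref{eq:sigma} gives a second action $\pi_{up^e}$ of $W$ on $\cF$. In this section we show that it is equivalent to $\pi_u$ for suitable $e$.

For $\xi\in\Xi$, define
\begin{equation}\label{eq:eta}
\eta(\xi)=\frac1{rn}\sum_{\substack{\beta\in\Phi\bmod rn\delta\\ \bar\beta>0,\ n\nmid(\xi,\beta)}}\bar\beta .
\end{equation}
This vector is unchanged when $\xi$ is moved by $\Lambda_n$ or by $M$, so it depends only on $\xi\bmod L_n$. Call a positive integer $e$ \emph{admissible} if
\begin{enumerate}
\item[(a)] the set $\{\tilde\beta:\beta\in\Phi\}$ is invariant under translation by $\pm2e\delta$, and
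\item[(b)] $e\,\eta(\xi)\in L_n$ for all $\xi\in\Xi$.
\end{enumerate}

\begin{lem}\label{lem:adm}
The integer $e=rn$ is admissible.
\end{lem}

\begin{proof}
Condition (a) follows from $\Phi+r\delta=\Phi$ and $m_\beta\mid n$. For (b), split the roots modulo $rn\delta$ into strings $\beta+jr\delta$ with $0\le j<n$. The number of $j$ with $n\mid(\xi,\beta)+jrk$ is $0$ or $\gcd(rk,n)$. So each string contributes a multiple of $\gcd(rk,n)\bar\beta$ to $rn\,\eta(\xi)$. Now $n\bar\beta\in\Lambda$. Also $rk\bar\beta\in L$, because $s_\beta s_{\beta+r\delta}\in M$ moves $\xi$ by $rk\bar\beta/N(\beta)$ modulo $\delta$.
\end{proof}

\begin{thm}\label{thm:shift}
Let $e$ be admissible. There is a multiplier $B$, with symbols in $\C[u^{\pm1},x_0^{\pm1},\dots,x_l^{\pm1}]$ and with $\det B\ne0$, such that
\[
B\,\pi_u(w)=\pi_{up^e}(w)\,B\qquad\text{for all }w\in W.
\]
\end{thm}

The proof is analytic. Let $K$ be the field generated over $\Q$ by the $\gamma_j$. For the rest of this section, $u$ and $p$ are complex numbers that are algebraically independent over $K$, with $|p|<1$. We write $\pi=\pi_u$, and we fix a logarithm of $u$ to define its rational powers.

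Let $T$ be the locus $x^\delta=p$. In the coordinates $x_1,\dots,x_l$ it is $(\C^\times)^l\subset\C^l$. We now take $\cF$ to be $e^\theta$ times the field of meromorphic functions on $T$. The $P_a$ are the isotypic projections for the finite group $H=\Hom(Q/\Lambda,\C^\times)$, which acts by scaling the coordinates.

A multiplier is \emph{holomorphic} on an $H$-stable open subset of $\C^l$ if its symbols are holomorphic there. It is \emph{regular} if its inverse is holomorphic as well. The multipliers holomorphic near $0$ form a ring, and evaluating the symbols at $0$ is a ring homomorphism $\Psi\mapsto\Psi(0)$. By the geometric series, $\Psi$ is regular near $0$ whenever $\Psi(0)$ is invertible. In particular every $R_\beta$ is regular near $0$, and
\begin{equation}\label{eq:R0}
R_\beta(0)e^\xi=g_{-(\xi,\beta)}\,e^\xi,\qquad R_{-\beta}(0)=R_\beta(0)^{-1}\qquad(\bar\beta>0).
\end{equation}

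Consider the $H$-stable divisors
\[
D_\beta=\{qx^{\tilde\beta}=1\},\qquad Y_\beta=\{x^{\tilde\beta}=1\}
\]
on $T$. The multiplier $R_\beta$ has at most a simple pole along $D_\beta$, and no other pole. Because $q$ and $p$ are multiplicatively independent, distinct $D_\beta$ have no common component, and no $D_\beta$ shares a component with any $Y_{\beta'}$.

\subsection{Solutions near the origin}
We first put the action of the translations in normal form.

\begin{lem}\label{lem:psi}
There are characters
\[
\chi_\xi(t)=\kappa_\xi(t)\,u^{\la\eta(\xi),t\ra}
\]
of $M$, depending only on $\xi\bmod L_n$, with the following properties. The character $\kappa_\xi$ is independent of $u$ and $p$, and its values are algebraic over $K$. Let $\tau(t)$ be the operator that acts as $\chi_\xi(t)\,t$ on functions of class $\xi$. Then there is a meromorphic multiplier $\Psi$ on $\C^l$, regular near $0$, such that
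\[
\pi(t)\Psi=\Psi\tau(t)\qquad(t\in M).
\]
For $w\in W_0$, put $\Psi_w=\pi(w)\Psi w^{-1}$. The poles of $\Psi_w$ on $T$ are at most simple and lie along the $D_\beta$ with $\beta>0$ and $w^{-1}\bar\beta>0$. The poles of $\Psi_w^{-1}$ are at most simple and lie along the $D_{-\beta}$ for the same roots $\beta$.
\end{lem}

\begin{proof}
Write $\pi(t)=U_t\,t$ as in \eqref{eq:prod}, and put $\bar\pi(t)=U_t(0)\,t$. This is an action of $M$. By \eqref{eq:R0}, $\bar\pi(t)e^\xi$ is $e^{t\xi}$ times a monomial in the $g_j^{\pm1}$ that depends only on $t$ and $\xi\bmod\Lambda_n$.

Let $M_1$ be the subgroup of $M$ that acts trivially on $\Xi/\Lambda_n$. On $M_1$ this monomial is a character $\chi_\xi$. Since $M$ is abelian, $\chi_\xi$ depends only on $\xi\bmod L_n$. If every $\la\alpha_i,t\ra$ with $i\ge1$ is positive, then
\begin{equation}\label{eq:inv}
\Phi^+\cap t\Phi^-=\{\bar\beta+j\delta\in\Phi:\ \bar\beta>0,\ 0\le j<\la\bar\beta,t\ra\}.
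\end{equation}
If these integers are also multiples of $rn$, it follows that the exponent of $u$ in $\chi_\xi(t)$ is $\la\eta(\xi),t\ra$. By additivity this holds on all of $M_1$.

Extend the remaining factor $\kappa_\xi$ to a character of $M$. This defines $\chi_\xi$ and $\tau$ on $M$. Choose $\xi_0$ in each class modulo $L_n$, and define a multiplier $\Gamma$ with constant $\Lambda_n$-periodic symbols by $\Gamma e^{t\xi_0}=\chi_{\xi_0}(t)^{-1}\bar\pi(t)e^{\xi_0}$. It is well defined and invertible, and $\bar\pi(t)\Gamma=\Gamma\tau(t)$ for all $t$.

Now fix $t$ that acts trivially on $\Xi/\Lambda$ and has $\la\alpha_i,t\ra>0$ for all $i\ge1$. Put $V=\pi(t)\tau(t)^{-1}$, so that $V(0)=1$. We solve
\begin{equation}\label{eq:fix}
\Psi=V\,\tau(t)\Psi\tau(t)^{-1},\qquad\Psi(0)=\Gamma .
\end{equation}
Conjugation by $\tau(t)$ multiplies $x^\lambda P_a$ by
\begin{equation}\label{eq:eig}
p^{\la\lambda,t\ra}\,\chi_{a-\lambda}(t)/\chi_a(t).
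\end{equation}
For $0\ne\lambda\in\bar Q^+$ this number is not $1$, because $p$ is transcendental over $K(u)$. So \eqref{eq:fix} has a unique solution in formal power series. The numbers \eqref{eq:eig} tend to $0$ as $\lambda$ grows. Hence, in the norm of absolute convergence on a small polydisc, the right side of \eqref{eq:fix} is a contraction on multipliers that vanish to high order at $0$. The formal solution therefore converges.

For any $t_1\in M$, the multiplier $\pi(t_1)\Psi\tau(t_1)^{-1}$ also solves \eqref{eq:fix}. So it equals $\Psi$.

Finally, for $j\ge1$ and $w\in W_0$ we have
\begin{equation}\label{eq:cont}
\Psi_w=\Bigl(\prod_{\beta\in\Phi^+\cap wt^j\Phi^-}R_\beta\Bigr)\cdot w\bigl(t^j\Psi\tau(t)^{-j}\bigr)w^{-1},
\end{equation}
with the product ordered as in \eqref{eq:prod}. The multiplier $t^j\Psi\tau(t)^{-j}$ is regular on a polydisc, and these polydiscs exhaust $\C^l$ as $j\to\infty$. The case $w=1$ gives the continuation of $\Psi$. Every root in the product satisfies $w^{-1}\bar\beta>0$. This proves the statements about poles.
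\end{proof}

\subsection{Connection operators}
For $1\le i\le l$, put
\[
C_i=\Psi^{-1}\sigma_i\Psi=\Psi^{-1}\Psi_{s_i}\,s_i .
\]
These operators satisfy the Coxeter relations of $W_0$. We show that they are nearly determined by $\tau$ and by their poles.

Say that an operator $E$ is \emph{of type $i$} if it satisfies two conditions.
\begin{itemize}
\item $E\,\tau(t)=\tau(s_its_i)\,E$ for all $t\in M$.
\item $Es_i$ is a multiplier whose symbols are finite sums of terms $x^\lambda h(x_i)$. Here $h$ is meromorphic on $\C^\times$, with at most simple poles, all at points where $x^{\tilde\beta}=q$ for some $\beta\in\Phi_i$.
\end{itemize}
Let $\cO_\beta$ be the set of $f\in\cF$ that have no pole along any component of $Y_\beta$, and put $\cI_\beta=(1-x^{\tilde\beta})\cO_\beta$. For $c\in\Xi/L$, let $P_c$ be the sum of the $P_a$ with $a\subset c$, and put $\cF_c=P_c\cF$. The $P_c$ commute with $\tau$, and they preserve $\cO_\beta$ and $\cI_\beta$.

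\begin{lem}\label{lem:conn}\
\begin{enumerate}
\item[(i)] The operator $C_i$ is of type $i$.
\item[(ii)] Let $\beta\in\Phi_i$, and write $s_\beta=s_it$ with $t\in M$. Then $(C_i\tau(t)+1)\,\cO_\beta\subset\cI_\beta$.
\item[(iii)] If $u$ is fixed and $|p|$ is small enough, then $P_{s_ic}C_iP_c\ne0$ whenever $s_ic\ne c$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The commutation rule is a relation in $W$. By \eqref{eq:cont}, the symbols of $C_is_i=\Psi^{-1}R_{\alpha_i}(s_i\Psi s_i)$ are holomorphic when $x_i$ lies in a suitable annulus and the other $x_j$ lie near $0$. Expand them in Laurent series there.

Choose $t$ that acts trivially on $\Xi/\Lambda$, with $\la\alpha_i,t\ra=0$ and $\la\alpha_j,t\ra>0$ for the other $j\ge1$. Then $C_i$ commutes with $\tau(t)$. Conjugation by $\tau(t)$ multiplies a term involving some $x_j$ with $j\ne i$ by a positive power of $p$ times a number algebraic over $K(u)$. All such terms must vanish, so the symbols depend on $x_i$ alone.

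Thus only divisors $D_\beta$ with $\bar\beta$ proportional to $\alpha_i$ can be poles. By Lemma \ref{lem:psi}, $\Psi^{-1}$ contributes the $D_{-\beta}$ with $\beta\in\Phi_i$ positive, and $\Psi_{s_i}$ contributes the $D_{-\beta}$ with $\beta\in\Phi_i$ negative. The two sets are disjoint, so the poles are simple.

(ii) We claim that $(\pi(s_\beta)+1)\cO_\beta\subset\cI_\beta$ for every $\beta\in\Phi$. First let $\beta=\alpha_j$ be simple, with $0\le j\le l$. By \eqref{eq:sigma}, $\sigma_je^\xi+e^\xi$ vanishes on $Y_\beta$. Moreover $x^{s_j\lambda}=x^\lambda$ on $Y_\beta$ for all $\lambda\in\Lambda$. So $s_jh=h$ on $Y_\beta$ for every function $h$ of class zero with no pole there. This proves the claim for simple roots.

The general case follows by conjugation, since $\pi(w)$ carries $\cO_\beta$ onto $\cO_{w\beta}$ and $\cI_\beta$ onto $\cI_{w\beta}$. Finally, $\Psi^{\pm1}$ preserve $\cO_\beta$ and $\cI_\beta$, and $\Psi^{-1}\pi(s_\beta)\Psi=C_i\tau(t)$.

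(iii) By (i) we may set $x_j=0$ for $j\ne i$. Keep $|x_i|$ fixed and generic, and let $p\to0$. The objects $\Gamma$ and $\chi_\xi$ do not depend on $p$, and $V$ stays bounded on a fixed small polydisc. For $\lambda\neq0$ the numbers \eqref{eq:eig} are $O(p)$. Hence $\Psi$ stays bounded on that polydisc. It follows that $t\Psi\tau(t)^{-1}$ tends to an invertible multiplier with constant symbols, where $t$ is as in \eqref{eq:fix}.

Apply \eqref{eq:cont} with $w=1$ and $j=1$, using a reduced word for $t$ that begins with $s_i$. By \eqref{eq:inv}, we have $x^\beta\to0$ for every root $\beta\ne\alpha_i$ in the product. So $\Psi\to R_{\alpha_i}J$, where $J$ is invertible with constant symbols. Therefore
\[
C_i\longrightarrow J^{-1}R_{-\alpha_i}\,s_i\,J .
\]
Let $\xi\in c$. The two terms of \eqref{eq:R} for $R_{-\alpha_i}e^{s_i\xi}$ lie in $\cF_c$ and $\cF_{s_ic}$ respectively, and the second is not zero. As there are only finitely many pairs $(i,c)$, the claim follows.
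\end{proof}

\begin{lem}\label{lem:rigid}
Fix $c\in\Xi/L$. Consider the operators $E=EP_c$ of type $i$ such that $Ee^\xi\in\cI_\beta$ for all $\xi\in\Xi$ and $\beta\in\Phi_i$. They form a complex vector space of dimension at most one. A nonzero element maps $\cF_c$ bijectively onto $\cF_{s_ic}$. If $s_ic=c$, the space is zero.
\end{lem}

\begin{proof}
The product
\[
\vartheta=\prod_{\beta\in\Phi_i,\ \beta>0}\frac{1-x^{\tilde\beta}}{1-q^{-1}x^{\tilde\beta}}\ \prod_{\beta\in\Phi_i,\ \beta<0}\frac{1-x^{-\tilde\beta}}{1-qx^{-\tilde\beta}}
\]
is a meromorphic function of $x_i$ of class zero. Its zeros are simple and lie on the $Y_\beta$ with $\beta\in\Phi_i$. It has a simple pole wherever $x^{\tilde\beta}=q$ with $\beta\in\Phi_i$. A factor of the second kind equals $q^{-1}$ times the corresponding expression of the first kind. Counting as in \eqref{eq:inv}, we obtain
\[
t(\vartheta)=u^{-2\la\nu,t\ra}\,\vartheta\quad(t\in M),\qquad\nu=\frac1{rn}\sum_{\beta\in\Phi_i\bmod rn\delta}\bar\beta .
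\]

The hypotheses say that $\vartheta^{-1}Ee^\xi$ is holomorphic on $T$. For $\xi\in c$ we may therefore write
\[
Ee^\xi=\vartheta\sum_{\lambda\in\bar Q}h_{\xi,\lambda}\,x^\lambda e^{s_i\xi},
\]
where $h_{\xi,\lambda}\in\C$ depends only on $\lambda$ and $\xi\bmod\Lambda$. With $t'=s_its_i$, the commutation rule becomes
\begin{equation}\label{eq:h}
\chi_\xi(t)\,h_{t\xi,\lambda}=u^{-2\la\nu,t'\ra}\,p^{\la\lambda,t'\ra}\,\chi_{s_i\xi-\lambda}(t')\,h_{\xi,\lambda}.
\end{equation}
Let $t$ run over the finite index subgroup that acts trivially on $\Xi/\Lambda$. Since $p$ is transcendental over $K(u)$, we find $h_{\xi,\lambda}=0$ for $\lambda\ne0$. The group $M$ is transitive on the classes modulo $\Lambda$ in $c$. So by \eqref{eq:h}, any one $h_{\xi,0}$ determines the others, and either all of them vanish or none does. This proves the first two claims.

Suppose that $E\ne0$. We compare exponents of $u$ in \eqref{eq:h} on the same subgroup, using $\la\lambda,t\ra=\la s_i\lambda,t'\ra$. This gives
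\[
\eta(s_i\xi)-s_i\eta(\xi)=2\nu .
\]
We compute the left side from \eqref{eq:eta}. The roots outside $\Phi_i$ cancel, because $s_i$ permutes them. The map $\beta\mapsto-s_i\beta$ permutes $\Phi_i$ and preserves $\bar\beta$. So the left side is the part of the sum defining $2\nu$ over those $\beta$ with $n\nmid(\xi,\beta)$. Hence $n\nmid(\xi,\beta)$ for all $\beta\in\Phi_i$, and Lemma \ref{lem:stab} shows that $s_ic\ne c$.
\end{proof}

\subsection{Comparison of the two actions}

\begin{proof}[Proof of Theorem \ref{thm:shift}]
Choose $u$, and then choose $p$ small enough for Lemma \ref{lem:conn}(iii). Put $u'=up^e$, with $\log u'=\log u+e\log p$. The numbers $u'$ and $p$ are again algebraically independent over $K$. So Lemma \ref{lem:psi} and Lemma \ref{lem:conn}(i),(ii) apply to $\pi'=\pi_{u'}$. Denote the resulting objects by $\chi'$, $\tau'$, and $\Psi'$.

\emph{Step 1: the translations.} We have $\chi'_\xi(t)=p^{\la e\eta(\xi),t\ra}\chi_\xi(t)$. Define a multiplier by
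\[
Ge^\xi=x^{-e\eta(\xi)}e^\xi .
\]
By condition (b), $G$ preserves the classes modulo $L_n$. It is therefore regular on $T$, and $\tau'(t)G=G\tau(t)$. Put
\[
C_i'=G^{-1}\Psi'^{-1}\pi'(s_i)\Psi'G .
\]
By condition (a), the points where $x^{\tilde\beta}=qp^{2e}$ for some $\beta\in\Phi_i$ are the same as the points where $x^{\tilde\beta}=q$ for some $\beta\in\Phi_i$. Hence $C_i'$ satisfies (i) and (ii) of Lemma \ref{lem:conn}, with the same $\tau$ and the same $q$ as $C_i$.

\emph{Step 2: one reflection.} Write $E^{c',c}=P_{c'}EP_c$. By Lemma \ref{lem:conn}(i),(ii), the hypotheses of Lemma \ref{lem:rigid} hold for $(C_i-C_i')^{c,c}$. They also hold for $C_i^{c',c}$ and $(C_i')^{c',c}$ when $c'\ne c$. It follows that $C_i$ and $C_i'$ have the same diagonal blocks, and that their only other blocks go from $c$ to $s_ic$.

Let $s_ic\ne c$. By Lemma \ref{lem:conn}(iii), the block $C_i^{s_ic,c}$ is nonzero. So it is bijective, and
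\[
(C_i')^{s_ic,c}=b_i(c)\,C_i^{s_ic,c}
\]
for some $b_i(c)\in\C$. Comparing the $(c,c)$ blocks in $C_i^2=(C_i')^2=1$ gives $b_i(c)\,b_i(s_ic)=1$. When $s_ic=c$, put $b_i(c)=1$.

\emph{Step 3: the braid relations.} On the vector space with basis $\Xi/L$, define involutions by $\tilde s_i[c]=b_i(c)[s_ic]$. We claim that they satisfy the braid relations.

Consider the orbit of $c$ under $W_{ij}=\la s_i,s_j\ra$. The stabilizer of $c$ in $W_0$ is a finite reflection group, by Lemma \ref{lem:stab}. Its intersection with $W_{ij}$ is the subgroup that fixes $\{\alpha_i,\alpha_j\}^\perp$ pointwise. So this intersection is also generated by reflections.

If it is nontrivial, then some point of the orbit is fixed by $s_i$ or $s_j$. The graph on the orbit with edges $\{c',s_ic'\}$ and $\{c',s_jc'\}$ is then a path, apart from loops. Rescaling the basis along the path makes all $b_i$ and $b_j$ equal to $1$, and the relation holds.

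Otherwise the orbit is free. Let $w$ be the longest element of $W_{ij}$. On each side of the braid relation $C_iC_j\cdots=C_jC_i\cdots$, the $(wc,c)$ block is the product of the off-diagonal blocks along the corresponding reduced word. This block is bijective. The same description holds for $C_i'$ and $C_j'$. Hence the products of the scalars $b$ along the two words agree. This proves the claim.

We thus have a representation of $W_0$. A reflection $vs_iv^{-1}$ that fixes $c$ also fixes $[c]$, since $b_i(v^{-1}c)=1$. By Lemma \ref{lem:stab}, the whole stabilizer of $c$ fixes $[c]$. Consequently there is a function $b:\Xi/L\to\C^\times$ with $b_i(c)=b(s_ic)/b(c)$.

Regard $b$ as the multiplier $\sum_cb(c)P_c$. It commutes with $\tau$, and $C_i'b=bC_i$. Therefore
\[
B=\Psi'\,G\,b\,\Psi^{-1}
\]
is an invertible meromorphic multiplier that intertwines $\pi$ with $\pi'$ on both $M$ and $W_0$.

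\emph{Step 4: poles and support.} For $w\in W_0$, the intertwining property gives
\[
B=\Psi'_w\,(wGbw^{-1})\,\Psi_w^{-1}.
\]
The poles of $\Psi_w^{-1}$ lie along the $D_\beta$ for which $\beta$ and $w^{-1}\bar\beta$ are both negative. The poles of $\Psi'_w$ lie along $qx^{\tilde\beta+2e\delta}=1$, with $\beta$ and $w^{-1}\bar\beta$ both positive. By condition (a), and because $e>0$, each of these is a divisor $D_{\beta'}$ with $\beta'$ and $w^{-1}\bar\beta'$ both positive.

So a component of $D_\beta$ can be a pole of $B$ only if $\beta$ and $w^{-1}\bar\beta$ have the same sign for every $w$. This cannot hold both for $w=1$ and for the longest element $w_0$. Thus the symbols of $B$ are holomorphic on $T$, and they have Laurent expansions there.

Both $\Psi$ and $\Psi'$ are regular near $0$, and $G$ has monomial symbols. So these expansions are supported in a translate of $\bar Q^+$. The same is true for
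\[
w_0Bw_0=\bigl(w_0\pi'(w_0)\bigr)\,B\,\bigl(\pi(w_0)w_0\bigr),
\]
since the outer factors are regular near $0$ by \eqref{eq:prod}. Hence the symbols of $B$ are also supported in a translate of $-\bar Q^+$. They are therefore Laurent polynomials.

\emph{Step 5: dependence on the parameters.} Consider multipliers whose symbols are supported in a fixed finite set containing these supports. The relations $B\pi(s_i)=\pi'(s_i)B$, for $0\le i\le l$, are linear equations over $K(u,p)$ in their coefficients. We have found a complex solution with nonzero determinant. The field $K(u,p)$ is infinite, so there is also such a solution over $K(u,p)$. After clearing denominators, its coefficients lie in $K[u,p]$. Since $u$ and $p$ are algebraically independent, we may replace them by the variable $u$ and the monomial $x^\delta$.
\end{proof}

\section{The functional equation}\label{sec:fe}

We now apply the shift operator to the averages. From here on, $u$ is again a variable and $p=x^\delta$.

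Let $\Pi$ be a set of representatives, containing $\omega$, for the dominant weights in $\omega+Q$ modulo $\Z\delta$. It is finite, and $\Pi=\{0\}$ when $\omega=0$. For a series $F$ and a class $a\in Q/\Lambda$, let $F^a$ be the sum of the terms of $F$ with exponent in $a$. Put
\[
\mathbf Z(x;u)=\Bigl(\bigl(x^{\omega-\xi}Z_\xi(x;u)\bigr)^a\Bigr)_{a\in Q/\Lambda,\ \xi\in\Pi}.
\]
The entries of the column indexed by $\omega$ add up to $Z_\omega$. All coefficients are polynomials in $u$, so the substitution $u\mapsto up^e$ is defined.

\begin{thm}\label{thm:fe}
Let the affine root system, the degree $n$, and the dominant weight $\omega$ be arbitrary. Let $e$ be admissible, for instance $e=rn$. Then there are square matrices $\mathbf B(x;u)$ and $\mathbf C(x^\delta;u)$ of Laurent polynomials, both with nonzero determinant, such that
\begin{equation}\label{eq:fe}
\mathbf B(x;u)\,\mathbf Z(x;u)=\mathbf Z(x;ux^{e\delta})\,\mathbf C(x^\delta;u)
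\end{equation}
as formal series.
\end{thm}

We need one lemma. It is the counterpart for averages of the recurrence relations in \cite{CFG,Fr}.

\begin{lem}\label{lem:straight}
For every $\xi\in\Xi$, the series $\Av_u(e^\xi)$ is a finite $\C[u]$-linear combination of the $\Av_u(e^\zeta)$ with $\zeta\in\Xi$ strictly dominant.
\end{lem}

\begin{proof}
If $f$ and $\sigma_if$ are both finite sums of monomials, then $\Av_u(f)=\Av_u(\sigma_if)$. Suppose that $d=\la\xi,\alpha_i^\vee\ra\le0$. Write $m=m_i$, $X=x_i^m$, and $g=g_{(\xi,\alpha_i)}$. We use \eqref{eq:sigma} in three cases.

If $m\mid d$, then $\sigma_ie^\xi=-e^{s_i\xi}$. So $\Av_u(e^\xi)=-\Av_u(e^{s_i\xi})$, and this vanishes when $d=0$.

If $-m<d<0$, then $\sigma_i$ acts by $-1$ on $e^\xi-ge^{s_i\xi}$. So $\Av_u(e^\xi)=g\Av_u(e^{s_i\xi})$.

If $d<-m$ and $m\nmid d$, take $f=(1-qX^{-1})e^\xi$. This gives
\[
\Av_u(e^\xi)=\Av_u\Bigl(qX^{-1}e^\xi+(q-1)X^{\lfloor d/m\rfloor+1}e^\xi+g(1-X)e^{s_i\xi}\Bigr).
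\]

In each case with $d<0$, the new weights have the form $\xi+j\alpha_i$ with $0<j\le-d$. They are strictly higher than $\xi$ and lie in the convex hull of $W\xi$. That hull is $W$-stable and is bounded above by $\xi^+$. So repeated use of these relations stops after finitely many steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fe}]
Take $B$ from Theorem \ref{thm:shift}. Its symbols are Laurent polynomials, so it may be applied term by term to an average. For $\xi\in\Pi$ we obtain
\[
B\Av_u(e^{\xi+\rho})=\Av_{up^e}(Be^{\xi+\rho}).
\]
The argument $Be^{\xi+\rho}$ is a finite sum of monomials, and $\Av_{up^e}$ is linear over $\C[u^{\pm1},p^{\pm1}]$. Lemma \ref{lem:straight}, with $u$ replaced by $up^e$, now gives
\[
B\Av_u(e^{\xi+\rho})=\sum_{\zeta\in\Pi}c_{\zeta\xi}\,\Av_{up^e}(e^{\zeta+\rho}),\qquad c_{\zeta\xi}\in\C[u^{\pm1},p^{\pm1}].
\]
Divide by $e^\theta\Delta$ and separate the classes modulo $\Lambda$. We get \eqref{eq:fe} with $\mathbf C=(c_{\zeta\xi})$. The $(a,a')$ entry of $\mathbf B$ is the part of class $a-a'$ in the symbol of $B$ on the class $\theta-a'$. Up to conjugation by a diagonal matrix of monomials, $\mathbf B$ is the matrix of $B$. So $\det\mathbf B\ne0$.

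Suppose that $\mathbf Cv=0$ for a nonzero vector $v$ over $\C[u^{\pm1},p^{\pm1}]$. Then $\mathbf B\mathbf Zv=0$, and multiplying by the adjugate of $\mathbf B$ gives $\mathbf Zv=0$. This is a nontrivial finite linear relation over $\C[u^{\pm1}]$ among the $\Av_u(e^\zeta)$ with $\zeta$ strictly dominant. No such relation exists, since $\Av_u(e^\zeta)$ is $e^\zeta$ plus lower terms. Hence $\det\mathbf C\ne0$.
\end{proof}

\begin{cor}
Let $J=\#(Q/\Lambda)\cdot\#\Pi$. There are polynomials $a_0,\dots,a_J$ in $x$ and $u$, not all zero, such that
\[
\sum_{j=0}^Ja_j(x;u)\,Z_\omega(x;ux^{je\delta})=0 .
\]
\end{cor}

\begin{proof}
By iterating \eqref{eq:fe}, we see that each of these $J+1$ series lies in the $\C(x,u)$-span of the $J$ entries of $\mathbf Z(x;u)$.
\end{proof}

\section{The quadratic case}\label{sec:quad}

The shift $e=rn$ need not be the smallest one. In this section we show that the shift found in \cite{DPP} applies to the untwisted quadratic averages of every type but one. We normalize the form so that $N(\beta)=1$ for the shortest real roots.

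\begin{thm}\label{thm:quad}
Let $n=2$ and $\omega=0$. Then $e=1$ is admissible in every affine type other than $D_4^{(3)}$. In these types there is an invertible matrix $\mathbf A(x;u)$ of rational functions such that
\[
\mathbf Z(x;u)=\mathbf A(x;u)\,\mathbf Z(x;ux^\delta).
\]
In type $D_4^{(3)}$, the integer $e=3$ is admissible, and the same equation holds with $x^{3\delta}$ in place of $x^\delta$.
\end{thm}

\begin{proof}
Here $\mathbf C$ is a nonzero scalar. By Theorem \ref{thm:fe} it is enough to check admissibility.

We have $m_\beta=2$ if $N(\beta)$ is odd, and $m_\beta=1$ otherwise. By \cite[Proposition 6.3]{Kac}, the roots with $N(\beta)$ odd come in strings $\beta+\Z\delta$. The only exception is the long roots of $D_4^{(3)}$, which come in strings $\beta+3\Z\delta$. Roots with $N(\beta)$ even occur only when $r\le2$. This gives condition (a).

For (b), write $\delta=\sum a_i\alpha_i$, so that $k=\sum a_iN(\alpha_i)$. The tables in \cite[Chapter 4]{Kac} show that $k$ is even, except in type $A_l^{(1)}$ with $l$ even. In that type exactly one of $(\xi,\beta)$ and $(\xi,\beta+\delta)$ is odd. So $\eta(\xi)$ is half the sum of the positive roots of $A_l$, which lies in $\bar Q$. Also $L\supset2Q+kQ=Q$. Thus (b) holds there.

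Now let $k$ be even. Let $\Sigma$ be the set of positive vectors of the form $\bar\beta$, and put
\[
S=\{\alpha\in\Sigma:(\xi,\alpha)\text{ odd}\},\qquad S_i=\{\alpha\in\Sigma:(\alpha_i,\alpha)\text{ odd}\}.
\]
Every element $\alpha$ of these sets has $N(\alpha)$ odd. The description of the strings gives
\[
e\,\eta(\xi)\equiv\sum_{\alpha\in S}\alpha\pmod{2\bar Q}.
\]
To place this vector in $\Lambda_2$, we must show that $\#(S\cap S_i)$ is even for $1\le i\le l$.

The reflection $s_i$ permutes $S_i$ without fixed points, and $s_i\alpha\equiv\alpha+\alpha_i\pmod{2\bar Q}$ for $\alpha\in S_i$. So $\#(S\cap S_i)$ is even when $(\xi,\alpha_i)$ is even. Otherwise it equals $\frac12\#S_i$. It remains to show that $4$ divides $\#S_i$.

If $N(\alpha_i)$ is even, then $S_i$ is empty. If $W_0$ has type $G_2$, then $\#S_i=4$. In the other cases $\#S_i=2h-4$, where $h$ is the Coxeter number of the component containing $\alpha_i$ in the finite system of roots with $N=1$. That component has type $A_j$ with $j$ odd, or type $D$ or $E$. Hence $h$ is even, and the proof is complete.
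\end{proof}

\begin{ex*}
Take type $A_1^{(1)}$ with $n=2$, $\gamma_1=1$, and $\omega=0$. Then \eqref{eq:sigma} reduces to $\sigma_i=\frac{u-x_i}{1-ux_i}\,s_i$. A direct calculation shows that multiplication by $B=(1-ux_0)(1-ux_1)$ intertwines $\pi_u$ with $\pi_{up}$. We have
\[
Be^\rho=(1+u^2p)e^\rho-ue^{s_0\rho}-ue^{s_1\rho}.
\]
The second relation in the proof of Lemma \ref{lem:straight} gives $\Av_{up}(e^{s_i\rho})=up\Av_{up}(e^\rho)$. Hence
\[
(1-ux_0)(1-ux_1)\,Z_0(x;u)=(1-u^2x^\delta)\,Z_0(x;ux^\delta),
\]
in agreement with the product formula of Popa and Walsh \cite[Section 1]{PW}.
\end{ex*}

\end{document}
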